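# Absence of Activated Dynamics in the Two-Dimensional Random Potts Model with q ≤ 4

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove bounds on the relaxation time $\tau$ of single spin-flip dynamics for the $q$-state random bond Potts ferromagnet on an $L\times L$ lattice at its self-dual point. For $q=2,3,4$, and any self-dual bond distribution with an exponential tail, $\ln\tau$ is at most of order $(\ln L)^4$, both typically and in every moment. The barrier exponent is therefore exactly zero at any strength of disorder. For $q=3$, where disorder is relevant, this had been inferred only from simulations. For $q>4$ we prove the weaker result $\ln\tau=o(L)$, so disorder removes the barrier of order $L$ present in the pure system.

## I. Introduction

Relaxation at a random critical point may be *conventional*, $\tau\sim L^z$, or *activated*, $\ln\tau\sim L^\psi$ with $\psi>0$. Cardy [1] suggested that the random bond Potts model might be activated. Deroulers and Young [2] (DY) simulated $q=3$ and $q=24$ and found conventional scaling, with reservations about $q=24$. Other simulations have treated short-time dynamics [3] and cluster algorithms [4]. As DY note, data on small lattices cannot distinguish a power law from a small positive $\psi$.

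Rigorous results are available for the *pure* model. Lubetzky and Sly [5] proved a polynomial upper bound for $q=2$. Gheissari and Lubetzky [6] obtained a polynomial bound for $q=3$, a bound $L^{C\ln L}$ for $q=4$, and, using the first order transition [7], $\tau\ge e^{cL}$ on the torus for $q>4$. The upper bounds rest on crossing estimates [8] derived from observables of the exactly solvable model, which random bonds destroy. For the *random* model, the rounding of the transition has been proved [9,10] and made quantitative [11], but we know of no proof excluding activated dynamics.

Our results are of two kinds.

Firstly, let $q\in\{2,3,4\}$, let the bond distribution be any self-dual one, and let $K_{\max}$ be the largest coupling in the sample. There is an absolute constant $C$ such that, for $L\ge3$, $u\ge1$ and $\kappa\ge\ln L$,

$$
{\rm Prob}\left(\ln\tau>Cu\kappa(\ln L)^3\ \text{ and }\ K_{\max}\le\kappa\right)\le L^{-u}.\tag{1}
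$$

For the distribution used by DY this leads to

$$
2\ln L-C\le[\ln\tau]_{\rm av}\le C(\ln L)^4,\tag{2}
$$

where $[\cdots]_{\rm av}$ is the disorder average. Hence $\psi=0$.

Secondly, for that distribution and every integer $q>4$,

$$
(\ln\tau)/L\to0\quad\text{in probability.}\tag{3}
$$

The proof of Eq. (1) replaces exact solvability by an inequality valid for arbitrary couplings, which we derive from the theory of Lorentzian polynomials [12,13]. It shows that a large barrier requires many disjoint strongly coupled bands, and self-duality makes these improbable. We then adapt the quasi-crossing construction of Köhler-Schindler and Tassion [14] and the block recursion of Refs. [5,6].

Sec. II defines the model. Sec. III gives results for a fixed set of bonds and Sec. IV those for the random system. Sec. V states what remains open.

## II. The Model

The Hamiltonian is

$$
\beta{\cal H}=-\sum_{e=\langle i,j\rangle}K_e\,\delta_{\sigma_i\sigma_j},\qquad\sigma_i\in\{1,\dots,q\},
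$$

on $N=L^2$ sites, with periodic or free boundaries. The $K_e>0$ are independent and identically distributed. Put $v_e=e^{K_e}-1$. The distribution is *self-dual* if $q/v_e$ has the same law as $v_e$. DY used the Olson–Young (OY) distribution [15], in which $x=e^{-K}$ has density

$$
P_X(x)=\frac2\pi\,\frac{\sqrt q}{(1-x)^2+qx^2},\qquad0<x<1.\tag{4}
$$

Each spin receives heat-bath updates at rate one. We take $\tau$ to be the longest relaxation time, i.e. the smallest constant such that

$$
{\rm Var}f\le\tau\sum_i\langle{\rm Var}_if\rangle\tag{5}
$$

for all $f$. Here ${\rm Var}_i$ is the variance over $\sigma_i$ with the other spins fixed. The constant $C$ may change from line to line.

Upper bounds on $\tau$ also control the times measured by DY, which describe the approach of the squared magnetization $m^2\in[0,1]$ to equilibrium. Every configuration has probability at least $\mu_0=q^{-N}e^{-2NK_{\max}}$. From any initial state, $\langle m(t)^2\rangle$ is within $\mu_0^{-1/2}e^{-t/\tau}$ of its limit, and that limit is at least $1/N$. Their threshold and integrated times are thus at most $CN(1+K_{\max})\tau$. Using Metropolis rates costs at most a further factor $q$.

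We use the Fortuin–Kasteleyn (FK) measure $\phi_G$ on a graph $G$. A set $\omega$ of open bonds has weight $q^{\#\text{clusters}}\prod_{e\in\omega}v_e$. The following facts are standard [16].

* Increasing events are positively correlated (FKG). Their probabilities increase when weights are raised or vertices identified.
* Conditioning on a bond contracts or deletes it. Given all other bonds, $e$ is open with probability between $v_e/(v_e+q)$ and $1-e^{-K_e}$.
* On a plane graph, the duals of the closed bonds form an FK configuration with weights $q/v_e$.
* Coloring the clusters independently gives the Potts spins (the Edwards–Sokal coupling).
* On a plane graph the weight is proportional to $n^{\ell(\omega)}\prod_{e\in\omega}x_e$, where $n=\sqrt q$, $x_e=v_e/n$, and $\ell$ counts the loops bounding the clusters.

## III. Results for a fixed set of bonds

### A. An inequality for loops

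In this subsection and the next, $1<n\le2$.

The loops enter and leave the neighborhood of a bond through four *ports*, numbered cyclically. A closed bond pairs them as $(12)(34)$ and an open bond as $(23)(41)$. Orient the loops with the cluster on the left, so that ports 1, 3 are entries and 2, 4 are exits. Each *corner*, i.e. angle between consecutive bonds at a vertex, glues an exit to an entry.

Cut some corners, and call the freed ports *legs*. A configuration now consists of closed loops and of *links*, each joining an entry leg to an exit leg. Give it weight $n^{\ell}\prod_{e\in\omega}x_e$, counting only closed loops. Write $P(ab)$ for the probability that $a$ is linked to $b$, and $P(ab,cd)$ for a joint probability.

For distinct entry legs $a,c$ and exit legs $b,d$, put $\rho=P(ab,cd)+P(ad,cb)$. We claim that

$$
|\rho-P(ab)P(cd)|\le P(ad)+P(cb).\tag{6}
$$

The proof uses Lorentzian polynomials, which are the homogeneous, strongly log-concave polynomials with nonnegative coefficients. We need four properties. The first three are in Ref. [12] and the last is Theorem 1.7 of Ref. [13].

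1. Spanning tree polynomials are Lorentzian, as are products of Lorentzian polynomials.
2. The class is preserved by setting a variable to zero, and by derivatives in directions with nonnegative components.
3. The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.
4. If a Lorentzian polynomial has degree at most one in each variable, it stays Lorentzian when all its coefficients are raised to a power $\alpha\in(0,1]$.

Give each bond its own port variables $z_1,\dots,z_4$, two further variables $y_0,y_1$, and the polynomial

$$
y_0(z_1+z_2)(z_3+z_4)+y_1(z_2+z_3)(z_4+z_1)+y_0y_1\sum_iz_i+\sum_{i<j<k}z_iz_jz_k.
$$

This is the spanning tree polynomial of the complete graph on four vertices, with the $z_i$ around a square and $y_0,y_1$ on the diagonals.

Multiply these polynomials together. For each glued pair of ports $z,z'$, apply $\partial_z+\partial_{z'}$ and then set $z=z'=0$. This operation sends $(z+w)(z'+w')$ to $w+w'$, and $z+z'$ to 2. The result is Lorentzian, and the coefficient of $\prod_ey_{\omega(e)}$ in it is

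$$
2^{\ell(\omega)}\prod_{\text{links }ij}(z_i+z_j).
$$

Each monomial of this expression has coefficient $2^{\ell(\omega)}$. Property 4, with $\alpha=\log_2n$, replaces this by $n^{\ell(\omega)}$. This is the step that requires $q\le4$.

Now apply $\partial_{y_0}+x_e\partial_{y_1}$ at each bond and set the $y$'s to zero. After normalization, we conclude that the average of $\prod_{\rm links}(z_i+z_j)$ is Lorentzian.

Differentiate this average with respect to every entry leg except $a,c$, and set every exit variable except $z_b,z_d$ to zero. A configuration contributes to a monomial exactly when the monomial contains one end of each link. We therefore obtain

$$
z_az_c+\rho\,z_bz_d+P(ab)z_bz_c+P(cd)z_az_d+P(ad)z_cz_d+P(cb)z_az_b.
$$

The Hessian has zero trace and at most one positive eigenvalue, so its determinant is nonpositive. With $A^2=\rho$, $B^2=P(ab)P(cd)$ and $E^2=P(ad)P(cb)$, this determinant is

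$$
-(A+B+E)(-A+B+E)(A-B+E)(A+B-E).
$$

Hence $|A-B|\le E$. Since $A+B\le2$, we have $|A^2-B^2|\le2E$, which gives Eq. (6).

If we glue $a$ to $b$, the probability that $c$ is linked to $d$ becomes

$$
P'(cd)=\frac{P(cd)+(n-1)P(ab,cd)+P(ad,cb)}{1+(n-1)P(ab)}.
$$

The numerator of $P'(cd)-P(cd)$ is $(n-1)[\rho-P(ab)P(cd)]+(2-n)P(ad,cb)$. By Eq. (6),

$$
|P'(cd)-P(cd)|\le P(ad)+P(cb).\tag{7}
$$

### B. Wired and free boundaries

Let $H$ be a plane graph without self-loops, with vertices $s,t$ on a common face. To *split* a vertex is to replace it by one leaf for each incident bond. Let $H^\circ$ be the graph in which $s$ and $t$, of degrees $d_s$ and $d_t$, are split into leaves $s_i$ and $t_j$. We show that

$$
\phi_H(s\leftrightarrow t)\le4(d_sd_t)^4\max_{i,j}\phi_{H^\circ}(s_i\leftrightarrow t_j).\tag{8}
$$

This plays the role of the Simon–Lieb inequality [17] for the Ising model.

First split only $s$, giving a graph $H^s$, and suppose $k=d_s\ge2$. Cut all $k$ corners at $s$. Also cut one corner at $t$ in the common face, producing legs $c,d$. The $2k$ legs at $s$ can be glued in pairs in two ways. Restoring the corners gives $H$, while joining the two sides of each bond gives $H^s$.

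At any stage of either procedure, let

$$
\Lambda=1-P(cd)=\sum_aP(ad)=\sum_bP(cb),
$$

where the sums run over the remaining legs at $s$. Let $\Lambda_0$ be the initial value. The right side of Eq. (7), summed over the remaining pairs, is $2\Lambda$. We may therefore choose the order of gluing so that $\Lambda$ changes slowly.

To recover $H$, reserve a corner in the common face. When $j$ pairs remain, one of the $j-1$ unreserved pairs changes $\Lambda$ by at most $2\Lambda/(j-1)$. When only the reserved pair is left,

$$
\Lambda\le\Lambda_0\prod_{j=2}^k\frac{j+1}{j-1}=\frac{k(k+1)}2\,\Lambda_0.
$$

Two corners in the same face lie on the same loop exactly when their vertices are connected. Closing the last two corners thus multiplies the weight by $n$ if $s\leftrightarrow t$, and by $n^2$ otherwise. So $\phi_H(s\leftrightarrow t)\le\Lambda$.

To recover $H^s$, choose each time a pair that changes $\Lambda$ by at most $2\Lambda/j$, and stop with two pairs left. Then

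$$
\Lambda\ge\Lambda_0\prod_{j=3}^k\left(1-\frac2j\right)=\frac{2\Lambda_0}{k(k-1)}.
$$

If $c$ is now not linked to $d$, then $t$ is connected to one of the two leaves still cut. Closing the last three corners multiplies each weight by a factor between $n$ and $n^3$, so probabilities change by a factor at most 4. Thus $\Lambda\le8\max_i\phi_{H^s}(s_i\leftrightarrow t)$.

Together these estimates give

$$
\phi_H(s\leftrightarrow t)\le2k^4\max_i\phi_{H^s}(s_i\leftrightarrow t),
$$

which is trivially true for $k=1$ too. In $H^s$, every $s_i$ shares a face with $t$. Applying the same bound to split $t$ proves Eq. (8).

### C. Dividing the system into blocks

For a set of sites $U$, let $\tau(U)$ be the relaxation time with the outside spins fixed, maximized over those spins. Suppose $U=A\cup B$, with no bond between $U\setminus A$ and $U\setminus B$.

Let $\phi_A$ be the FK measure on the bonds touching $A$, with all outside sites wired together. Let ${\cal D}$ be the event that no open path within $U$ joins $U\setminus A$ to $U\setminus B$, and put $p=\phi_A({\cal D})$. Following Refs. [5,6], we have

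$$
\tau(U)\le\frac4p\max\{\tau(A),\tau(B)\}.\tag{9}
$$

To see this, fix the spins outside $U$ and consider two assignments on $U\setminus A$. For each, the bond distribution is $\phi_A$ conditioned on a decreasing event, namely that unequal fixed spins are not connected.

Grow the cluster of $U\setminus A$ within $U$ in a sample of $\phi_A$, revealing the bonds that touch it one at a time. Use the same uniform random numbers to generate these bonds in the two conditioned samples. By FKG, a bond closed in the first sample is closed in the other two.

When growth stops, closed bonds separate the reached sites from the rest of $A$. The unreached spins then have the same conditional law for both assignments. The two distributions of spins on $U\setminus B$ therefore differ by at most $1-p$ in total variation.

Let $Q_A,Q_B$ be the orthogonal projections that average over the spins in $A,B$. We have shown that $Q_AQ_B$ multiplies the oscillation of a function by at most $1-p$. On functions of mean zero, the eigenvalues of $Q_AQ_BQ_A$ are thus at most $1-p$, and

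$$
\|Q_A+Q_B\|\le1+\|Q_BQ_A\|\le1+\sqrt{1-p}\le2-p/2.
$$

Consequently $(p/2){\rm Var}f\le\langle f(1-Q_A)f\rangle+\langle f(1-Q_B)f\rangle$. Applying Eq. (5) in each block gives Eq. (9).

## IV. Results for the random system

In Secs. IV A–C, $q\in\{2,3,4\}$. To prove Eq. (1), replace each $K_e$ by $\min(K_e,\kappa)$. This changes nothing when $K_{\max}\le\kappa$. Put $\Delta=28\kappa$.

For a rectangle $W$ of the dual lattice, let $\phi^*_W$ be the FK measure on $W$ with weights $q/v_e$ and free boundary. Define the *cost* of a family of paths to be

$$
X=-\ln\phi^*_W(\text{some path in the family is open}).
$$

Costs increase with the $K_e$ and decrease when $W$ is enlarged. By FKG, the cost of realizing several families together is at most the sum of their costs. A single bond costs at most $\kappa$.

### A. Crossing a square

For integers $1\le h\le L$ and $k\ge1$, we claim that the cost of crossing an $h\times h$ square satisfies

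$$
{\rm Prob}(X>2k\Delta)\le2^{-k}.\tag{10}
$$

It suffices to treat vertical crossings of $W=[0,h-1]\times[0,h]$.

Contract the bottom row to one vertex and the top row to another, and let $\theta$ be the probability that they are connected. This two-terminal network is isomorphic to its planar dual, whose corresponding probability we call $\theta'$.

Join the terminals by an extra bond of weight $w$. The odds that it is open are $w[1+(q-1)\theta]/q$, and the odds for its dual bond are the reciprocal. Hence

$$
[1+(q-1)\theta]\,[1+(q-1)\theta']=q.
$$

Since $(q+3)^2<16q$, we cannot have both $\theta\le1/4$ and $\theta'\le1/4$. Before truncation they have the same distribution, and truncation increases $\theta$. Therefore

$$
{\rm Prob}(\theta\le1/4)\le1/2.\tag{11}
$$

We next show that $X>2k\Delta$ produces $k$ disjoint sets of bonds, each of which forces $\theta\le1/4$ by itself. Define

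$$
D(x)=-\ln\phi^*_W(x\leftrightarrow\text{bottom row}).
$$

By FKG,

$$
\phi^*_W(x\leftrightarrow y)\le e^{-|D(x)-D(y)|}.\tag{12}
$$

In particular, $D$ changes by at most $\kappa$ across a bond. It vanishes on the bottom row and is at least $X$ on the top row.

For $0\le j\le2k$, let $S_j$ be the component of $\{D\le j\Delta\}$ containing the bottom row. Let $T_j$ be the component of $W\setminus S_j$ containing the top row, and put $F_j=W\setminus T_j$. Both $F_j$ and $T_j$ are connected, and $F_j$ increases with $j$. A bond from $F_j$ to $T_j$ has $D\le j\Delta$ at its first end and $D>j\Delta$ at its second.

Form the *band* $H_j$ by contracting $F_j$ to a vertex $s$ and $T_{j+1}$ to a vertex $t$, discarding self-loops. It is planar, with $s,t$ on the outer face.

The $k$ bands $H_0,H_2,\dots,H_{2k-2}$ have no bonds in common. Indeed, a shared bond would run from some $F_{j+1}$ to $T_{j+2}$, and $D$ would change across it by more than $\Delta$.

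Identifying suitable leaves of $H_j^\circ$ gives a subgraph of $W$. By Eq. (12), every probability on the right of Eq. (8) is therefore at most $e^{-\Delta}$. Since $W$ has at most $2L^2$ bonds,

$$
\phi_{H_j}(s\leftrightarrow t)\le4(2L^2)^8e^{-\Delta}\le1/4.
$$

Now $H_j$ is obtained by giving infinite weight to every bond outside it. The couplings on $H_j$ thus force $\theta\le1/4$, whatever the other couplings are.

The van den Berg–Kesten inequality [18] states that, for independent variables, the probability that an event is forced by each of $k$ disjoint sets of variables is at most the $k$th power of its probability. With Eq. (11), this proves Eq. (10).

### B. Crossing a rectangle

We now show that, with probability at least $1-L^{-u}$,

$$
X\le Y\equiv Cu\kappa(\ln L)^2\tag{13}
$$

for both crossings of every dual rectangle $W$ of the lattice with aspect ratio at most 10. Here $X$ is evaluated in $\phi_W^*$. The idea of joining two long paths by a crossing on a smaller scale comes from Ref. [14], as does the use of arches.

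Call a family $(y,\delta)$-*cheap* if its cost exceeds $y$ with probability at most $\delta$. If such a family is a union of $M$ classes, then one class is $(y+\ln M,\delta^{1/M})$-cheap. This holds because $X\ge\min_iX_i-\ln M$, while the events $X_i>y+\ln M$ are increasing in the couplings and hence positively correlated. Cheapness is preserved by lattice symmetries.

Put $R(r)=[-4r,4r]\times[0,6r]$. We evaluate the cost of its long crossing in the rectangle enlarged by $20r$ on every side. We prove by induction that, for $r=4\cdot8^j\le L/5$, this crossing is

$$
\left(C(j+1)k\Delta,\ Cj\,2^{-k/648}\right)\text{-cheap}.\tag{14}
$$

For $j=0$, use a straight path.

To pass from $r$ to $8r$, consider the vertical crossings of a square of side $36r$. Divide its bottom side into 72 intervals. For paths starting in a given interval, choose coordinates in which it is $[-r/4,r/4]\times\{0\}$.

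For each $b\in\{r,6r\}$, follow the path until it first meets the top or a vertical side of $R(b)$. At least one of the following occurs.

1. For both values of $b$, it meets the top.
2. For some $b$, it meets $x=4b$ while staying in $x\ge-3b$, or does the mirror image of this.
3. For some $b$, it meets $x=4b$ after visiting $x=-3b$, or does the mirror image of this.

Specifying $b$ and the side gives 9 classes per interval, and 648 in all. By Eq. (10), one class is $(2k\Delta+\ln648,\,2^{-k/648})$-cheap. We treat its three possible types in turn.

*Case 1.* Take a path from the class and a path from its reflection in the line $y=3r$. Both cross $R(r)$ vertically, so a long crossing of $R(r)$ joins them. Together they run from $y=-30r$ to $y=36r$ within $|x|\le24r$. They therefore cross a rotated copy of $R(8r)$ the long way.

*Case 2.* By symmetry, suppose the path meets $x=4b$. Reflect the class in $x=b/2$. The original path joins $[-b/4,b/4]\times\{0\}$ to the right side of $[-3b,4b]\times[0,6b]$. The reflected one joins $[3b/4,5b/4]\times\{0\}$ to the left side.

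These paths must meet, forming an arch between the two intervals. Arches translated by successive multiples of $b/2$ have interlacing feet, so they also meet. A bounded number of them cross $R(8r)$.

*Case 3.* The path crosses a $7b\times6b$ rectangle horizontally. Translates by $b$ overlap in squares of side $6b$. Vertical crossings of these squares, supplied by Eq. (10), join the translates. Again a bounded number cross $R(8r)$.

All the regions in which these costs are evaluated lie within $160r$ of the rectangle being crossed. Each case uses the crossing of $R(r)$ *at most once*. A step thus adds at most $Ck\Delta$ to the cost and $C2^{-k/648}$ to the failure probability, which proves Eq. (14).

It remains to cross $W$ itself, say vertically. Let $h$ be one third of its shorter side, rounded down. If $h<4000$, use a straight path. Otherwise choose $r=4\cdot8^j$ with $h/8000<r\le h/1000$.

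Place $h\times h$ squares inside $W$ at the middle of its top and bottom sides, and cross them vertically. Long crossings of a bounded number of overlapping copies of $R(r)$, in both orientations, form a connected set along the horizontal midlines of the squares and the segment between their centers. These copies and their enlargements lie in $W$, and the set meets both vertical crossings.

Hence the crossing of $W$ is $(Ck\Delta\ln L,\ C2^{-k/648}\ln L)$-cheap. Taking $k$ to be a large multiple of $u\ln L$, and summing over the $O(L^4)$ rectangles, gives Eq. (13).

### C. Distribution of relaxation times

Assume Eq. (13). Let $U$ be a rectangle of aspect ratio at most 2, and let $A,B$ be its first and last two thirds along the longer side, rounded up. These again have aspect ratio at most 2.

Let $W$ be the dual rectangle enclosing $A\cap B$. A dual crossing of $W$ in the transverse direction implies ${\cal D}$. Moreover, $\phi_W^*$ is dual to the measure with everything outside $W$ wired, so this crossing is at least as likely under $\phi_A$. Thus $p\ge e^{-Y}$. Bonds missing at a free boundary only increase $p$.

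On the torus we first make two preliminary divisions.

* We take two cylinders of length about $2L/3$, overlapping in two rings of width about $L/6$. A dual circuit around each ring is formed by four crossings of length about $L/2$, staggered by $L/4$, and four transverse crossings of their overlaps.
* We divide each cylinder in the same way into two nearly square blocks. These overlap in two rectangles, each of which we cross the long way.

In both divisions $p\ge e^{-16Y}$ by FKG.

After $O(\ln L)$ levels the blocks have bounded size. Their Boltzmann weights vary by a factor at most $e^{C\kappa}$, so comparison with independent spins in Eq. (5) gives $\ln\tau(U)\le C\kappa$. The same comparison covers bounded $L$. Iterating Eq. (9), we find

$$
\ln\tau\le CY\ln L+C\kappa,
$$

which proves Eq. (1).

There is a simple lower bound for every $q$. Let $\langle i,j\rangle$ be the strongest bond and take $f=\delta_{\sigma_i,1}$. Then ${\rm Var}f\ge q^{-2}$, while

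$$
\langle{\rm Var}_if\rangle\le\langle(f-\delta_{\sigma_j,1})^2\rangle\le\phi(\langle i,j\rangle\text{ is closed})\le qe^{-K_{\max}}.
$$

Therefore

$$
\ln\tau\ge K_{\max}-3\ln q.\tag{15}
$$

Suppose the bond distribution has an exponential tail. Taking $\kappa$ to be a large multiple of $u\ln L$ in Eq. (1) gives

$$
{\rm Prob}\left(\ln\tau>Cu^2(\ln L)^4\right)\le2L^{-u},\qquad u\ge1,\tag{16}
$$

where $C$ now depends on the tail. Since $\tau\ge1$, integration over $u$ yields $[(\ln\tau)^m]_{\rm av}\le C_m(\ln L)^{4m}$ for every $m$.

For the OY distribution, Eq. (4) gives ${\rm Prob}(K>y)\sim(2\sqrt q/\pi)e^{-y}$. Hence $[K_{\max}]_{\rm av}=2\ln L+O(1)$, and Eq. (2) follows. Equation (15) also shows that $[\tau]_{\rm av}$ is infinite for this distribution, which is why we average the logarithm. These lower bounds concern the longest relaxation time, and need not apply to the threshold time of DY.

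If instead ${\rm Prob}(K>y)$ is of order $y^{-\gamma}$, then $K_{\max}=L^{2/\gamma+o(1)}$ in probability. Equations (1) and (15) then give exactly $\psi=2/\gamma$. For $q\le4$, activated scaling thus occurs only when a single bond already causes it.

### D. The case q > 4

We now take the OY distribution, without truncation. The wired and free infinite-volume FK measures coincide [9]; Theorem 3.1 of Ref. [11] gives this for every nonconstant bond distribution. At a self-dual point it follows that the spontaneous magnetization vanishes [10]. Equivalently, the averaged probability $g(R)$ that the center of a wired box of radius $R$ is connected to its boundary tends to zero.

Fix $\epsilon>0$, and consider a division from Sec. IV C of a region of size at least $\epsilon L$. Let $\Pi$ consist of the bonds across the midline of each overlap. Multiply their couplings by $\lambda\in[0,1]$. Then $p=1$ at $\lambda=0$, and

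$$
-\frac{d\ln p}{d\lambda}=\sum_{e\in\Pi}K_e\,\frac{\phi_A(e\text{ open})-\phi_A(e\text{ open}\mid{\cal D})}{1-e^{-\lambda K_e}}.\tag{17}
$$

Couple the two measures by the exploration of Sec. III C. The revealed bonds determine whether ${\cal D}$ occurs, and the unrevealed bonds have the same law in both samples. The numerator in Eq. (17) is therefore at most the probability that $e$ is open and joined to $U\setminus A$.

This is at most $(1-e^{-\lambda K_e})\phi_A(\Gamma_e)$, where $\Gamma_e$ is the event that an end of $e$ is joined to $U\setminus A$ without using $e$. For large $L$, all but $O(R)$ bonds of $\Pi$ are farther than $R$ from the outside of $A$. For these, $[\phi_A(\Gamma_e)]_{\rm av}\le2g(R)$. The Cauchy–Schwarz inequality now gives

$$
[-\ln p]_{\rm av}\le CL\sqrt{g(R)}+CR.
$$

Letting $L\to\infty$ and then $R\to\infty$ shows that this is $o(L)$. The number of such divisions is bounded for fixed $\epsilon$, so together they contribute $o(L)$ to $\ln\tau$ in probability.

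For the smaller regions, simply close every bond of $\Pi$. This gives $-\ln p\le\sum_{e\in\Pi}K_e$. By the exponential tail and a union bound, with probability tending to one this sum is at most $C(|\Pi|+\ln L)$ for all straight cuts.

The sizes decrease geometrically, so these levels and the final blocks contribute at most $C\epsilon L+C(\ln L)^2$. Since $\epsilon$ is arbitrary, Eq. (3) follows.

## V. Conclusions

For $q\le4$, the barrier $\ln\tau$ of the self-dual random bond Potts model is determined by the strongest coupling, up to powers of $\ln L$. For any distribution with an exponential tail it is at most of order $(\ln L)^4$. This settles Cardy's question for these $q$. In particular, the absence of activated scaling seen by DY at $q=3$ persists to arbitrarily large sizes, and does not depend on their choice of distribution.

We have not proved that $z$ is finite, which would require replacing $(\ln L)^4$ by $\ln L$. Nor do the bounds determine the relative variance of $\ln\tau$. For $q=24$ we have excluded a barrier proportional to $L$, but not activated scaling with $\psi<1$. The obstacle is Eq. (8), whose proof stops at $q=4$, where the transition of the pure system changes order.
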